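\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pfx}{\mathrm{pfx}}
\newcommand{\Pre}{\mathsf{Pre}^{1}}
\newcommand{\PreE}{\mathsf{Pre}^{\exists}}
\newcommand{\CondPre}{\mathsf{CondPre}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}\ }

\begin{document}

\title{A Short Correctness Proof for Environmentally-friendly GR(1) Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system can meet a GR(1) specification by making its assumptions impossible to fulfill. Majumdar, Piterman and Schmuck gave a 4-nested fixed point whose strategies avoid this behavior. We give a short, self-contained proof of their soundness and completeness theorem, for any number of assumptions and guarantees and for their strategy construction. Completeness is proved directly, by showing that the states visited by a solution form a post-fixed point. The argument needs no negated formula, no ranking for the environment, no K\"onig's lemma and no determinacy. It uses only the basic properties of least and greatest fixed points.
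\end{abstract}

\section{Introduction}

A GR(1) specification \cite{BJPPS} is an implication: if each of the assumptions $A_1,\dots,A_m$ holds infinitely often, then so must each of the guarantees $G_1,\dots,G_n$. A system with some influence on the assumptions may satisfy it by sabotaging one of them. Majumdar, Piterman and Schmuck \cite{MPS} exclude this by asking for \emph{non-conflicting} strategies, under which the environment can still fulfill its assumptions after every finite history. Their main theorem \cite[Theorem~3]{MPS} establishes soundness and completeness of a 4-nested fixed point and of a strategy read off from its iterates.

Their proof has eight lemmas for one assumption and one guarantee, and eight more for the general case. The harder half is completeness. There the formula is negated, simplified and, in the general case, over-approximated. The result induces a second ranking, which defines a region of the game by a case analysis. This region is then unwound into a tree and examined with K\"onig's lemma.

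\head{Contribution}
We prove the same theorem with four short lemmas that treat all $m,n\geq1$ at once. The new part is completeness. We fix a solution and show that the states it visits form a post-fixed point of the original formula. The two inner fixed points are handled by one closure property (Lemma~\ref{lem:closure}), which never mentions their iterates. Our soundness proof is the ranking argument of \cite{MPS}, condensed to a single analysis of the moves of both players.

\head{Motivating Example}
Take environment states $p,r$ and system states $g,s$, with edges in both directions between $g$ and $p$, between $p$ and $s$, and between $s$ and $r$. Let $\{g\}$ be the only assumption and the only guarantee. Every strategy is winning, but always moving from $s$ to $r$ locks the environment out of $g$. Always moving to $p$ is non-conflicting. This strategy does not force a visit to $g$; it waits in $U=\{p,s\}$. The set $U$ misses the assumption, the system can keep the play in $U$ until $g$ is reached, and from each state of $U$ a path through $U$ leads to $g$. Our closure property says that the fixed point absorbs sets with these three features. Consequently, as long as a solution stays outside the fixed point, no assumption can be out of the environment's reach.

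\head{Related Work}
The problem, the formula, the ranking and the strategy are all from \cite{MPS}. That paper traces the formula to supervisory control of non-terminating processes \cite{TW} and to a simplification stated by Moor \cite{Moor}. The classical 3-nested formula for GR(1) goes back to Kesten, Piterman and Pnueli \cite{KPP}; see also \cite{BJPPS}. Exhibiting a post-fixed point, and defeating a strategy by visiting the assumptions in turn, are familiar devices in the theory of B\"uchi and GR(1) games. We do not claim them as new.

Non-conflicting synthesis is a special case of obliging games \cite{CHL}, from which we borrow the word \emph{gracious}, and is closely related to cooperative synthesis \cite{BEK}. Hausmann and Piterman \cite{HP} solve obliging games with Emerson-Lei objectives by a reduction to certificate games, and Krishna, Mallik and Sharma Suman \cite{KMS} build adaptive GR(1) strategies on top of obliging games. These works use other algorithms. For the formula considered here we know of no earlier proof besides that of \cite{MPS}.

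\section{Games and Non-Conflicting Strategies}

\subsection{Games}

\head{Graphs and Strategies}
A game graph has a finite set of states $Q=Q^0\uplus Q^1$, owned by the environment and the system respectively, and an initial state $q_0$. Each state $q$ has a non-empty set $\delta(q)$ of successors, which belong to the other player.\footnote{The absence of dead ends is implicit in \cite{MPS}, where $\Pre(P)\subseteq\PreE(P)$ is used. It is needed: an environment state without successors would lie in the fixed point but admit no play.} A \emph{play} is an infinite path. A \emph{strategy} $f$ maps each finite path ending in $Q^1$ to a successor of its last state. We write $\cL_q(f)$ for the set of plays from $q$ that follow $f$, and $\pfx(L)$ for the set of non-empty finite prefixes of plays in $L$. The \emph{histories} of $f$ from $q$ are the elements of $\pfx(\cL_q(f))$, that is, the finite paths from $q$ that follow $f$.

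\head{Winning Conditions}
A GR(1) game is a game graph with two families $\cA=\{A_1,\dots,A_m\}$ and $\cG=\{G_1,\dots,G_n\}$ of subsets of $Q$, where $m,n\geq1$. For a family $\mathcal F$, let $\cL_q(\mathcal F)$ be the set of plays from $q$ that visit every member of $\mathcal F$ infinitely often.

\head{Set Transformers}
For $P,P'\subseteq Q$ let
\begin{align*}
\PreE(P)&=\{q\in Q\mid \delta(q)\cap P\neq\emptyset\},\\
\Pre(P)&=\{q\in Q^0\mid\delta(q)\subseteq P\}\cup\{q\in Q^1\mid\delta(q)\cap P\neq\emptyset\},\\
\CondPre(P,P')&=\PreE(P)\cap\Pre(P\cup P').
\end{align*}
These operators are monotone, and $\Pre(\emptyset)=\PreE(\emptyset)=\emptyset$.

\head{Fixed Points}
A monotone map $F$ on subsets of $Q$ has a least fixed point $\mu X.F(X)$, reached by iterating $F$ from $\emptyset$. It also has a greatest fixed point $\nu X.F(X)$, which contains every \emph{post-fixed point}, that is, every $P$ with $P\subseteq F(P)$ \cite{Tarski}. The same holds componentwise for tuples of sets.

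\subsection{The Synthesis Problem}

A strategy $f$ is \emph{winning} from $q$ if \eqref{eq:win} holds, and \emph{non-conflicting} from $q$ if \eqref{eq:nc} holds:
\begin{gather}
\emptyset\neq\cL_q(f)\subseteq\overline{\cL_q(\cA)}\cup\cL_q(\cG),\label{eq:win}\\
\pfx(\cL_q(f))=\pfx(\cL_q(f)\cap\cL_q(\cA)).\label{eq:nc}
\end{gather}

\begin{problem}[\cite{MPS}]\label{prob}
Find a strategy that is winning and non-conflicting from $q_0$, or determine that there is none.
\end{problem}

We call $f$ \emph{gracious} from $q$ if it satisfies \eqref{eq:win} and
\begin{equation}\label{eq:gr}
\pfx(\cL_q(f))=\pfx(\cL_q(f)\cap\cL_q(\cG)).
\end{equation}
This is the property that the fixed point turns out to capture exactly.

\section{The Fixed Point for GR(1) Winning Conditions}

Throughout, $a\in\{1,\dots,n\}$, $b\in\{1,\dots,m\}$ and $a^+=(a\bmod n)+1$. Put
\begin{align*}
T_a(Z,Y)&=(G_a\cap\Pre(Z))\cup\Pre(Y),\\
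\Omega_{ab}(Z,Y,X,W)&=T_a(Z,Y)\cup\big((Q\setminus A_b)\cap\CondPre(W,X\setminus A_b)\big),\\
\Phi_a(Z)&=\mu Y.\ \textstyle\bigcup_{b}\ \nu X.\,\mu W.\ \Omega_{ab}(Z,Y,X,W).
\end{align*}
The vectorized formula $\varphi$ of \cite{MPS} denotes the greatest solution $(Z_1,\dots,Z_n)$ of the equations $Z_a=\Phi_a(Z_{a^+})$. As there, we set $\sem{\varphi}=\bigcup_a Z_a$.

\head{The Ranking}
Let $Y_a^0=W_{ab}^{i,0}=\emptyset$ and, for $i,j\geq1$,
\begin{align*}
X_{ab}^i&=\nu X.\,\mu W.\ \Omega_{ab}(Z_{a^+},Y_a^{i-1},X,W),\qquad Y_a^i=\textstyle\bigcup_b X_{ab}^i,\\
W_{ab}^{i,j}&=\Omega_{ab}(Z_{a^+},Y_a^{i-1},X_{ab}^i,W_{ab}^{i,j-1}).
\end{align*}
The sets $Y_a^i$ increase with $i$ to $Z_a$, and the sets $W_{ab}^{i,j}$ increase with $j$ to $X_{ab}^i$. A triple $c=(q,a,b)$ is a \emph{configuration of rank $(i,j)$} if
\[
q\in(Y_a^i\setminus Y_a^{i-1})\cap(W_{ab}^{i,j}\setminus W_{ab}^{i,j-1}).
\]
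Ranks are compared lexicographically. For every $q\in Z_a$ there is a $b$ such that $(q,a,b)$ is a configuration. The \emph{target} of a configuration $c$ as above is
\[
P(c)=\begin{cases}
Z_{a^+}&\text{if }(i,j)=(1,1),\\
Y_a^{i-1}&\text{if }i>1\text{ and }j=1,\\
W_{ab}^{i,j-1}&\text{if }j>1.
\end{cases}
\]

\head{The Strategy}
A \emph{ranking strategy} from a state of $\sem{\varphi}$ starts in any configuration of that state and keeps the modes $a,b$ as its memory. In a configuration $c=(q,a,b)$ of rank $(i,j)$ it obeys two rules.
\begin{description}
\item[(S1)] If $q\in Q^1$, move to a successor in $P(c)$.
\item[(S2)] After a move of either player to $q'$, set $a'=a^+$ if $(i,j)=(1,1)$, and $a'=a$ otherwise. If $j>1$ and $q'\notin Y_a^{i-1}$, set $b'=b$. Otherwise choose any $b'$ for which $(q',a',b')$ is a configuration.
\end{description}
Lemma~\ref{lem:step} shows that the rules can always be followed. This is the strategy of \cite[Section~4]{MPS}. For a system state with $j>1$, that paper asks to keep both modes and lower the rank. Our rules say the same, since such a state lies outside $W_{ab}^{i,1}\supseteq\Pre(Y_a^{i-1})$ and so has no successor in $Y_a^{i-1}$.\footnote{For environment moves we follow the explanation in Section~4 and the case analysis in Appendix~B.1 of \cite{MPS}: the update depends on the rank of the state being left, and $b$ may change when $i$ drops. (The formal compliance clauses there are indexed by the state being entered and omit this change of $b$.) Our proof applies to every sequence of modes allowed by (S2). So it also covers the convention of \cite{MPS} that a play is compliant if some sequence of modes fits it.}

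\head{Soundness and Completeness}
Under a ranking strategy, the play can stall at a level $i$ only by avoiding an assumption, and the environment can always help to lower the rank. Hence ranking strategies are gracious (Appendix~\ref{app:sound}). Conversely, the states visited by a gracious strategy form a post-fixed point of every $\Phi_a$ (Appendix~\ref{app:complete}). Together these facts give the main theorem of \cite{MPS}.

\begin{theorem}[{\cite[Theorem~3]{MPS}}]\label{thm:main}
Consider a GR(1) game and a state $q$.
\begin{enumerate}
\item If $q\in\sem{\varphi}$, then every ranking strategy $f$ from $q$ satisfies
\begin{enumerate}
\item $\cL_q(f)\subseteq\overline{\cL_q(\cA)}\cup\cL_q(\cG)$,
\item $\cL_q(f)\cap\cL_q(\cG)\neq\emptyset$, and
\item if $\cL_q(\cG)\subseteq\cL_q(\cA)$, then $f$ is non-conflicting from $q$.
\end{enumerate}
\item If $q\notin\sem{\varphi}$, then no strategy is both winning and non-conflicting from $q$.
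\end{enumerate}
\end{theorem}

For $m=n=1$ the modes are trivial, and the two parts are Theorems~1 and~2 of \cite{MPS}.

\head{Solving Problem~\ref{prob}}
As in \cite{MPS}, the hypothesis in 1(c) can always be arranged. Replacing $\cG$ by $\cG\cup\cA$ changes neither \eqref{eq:win} nor \eqref{eq:nc}, and $\cL_q(\cG\cup\cA)\subseteq\cL_q(\cA)$. So Problem~\ref{prob} has a solution exactly when $q_0$ lies in the fixed point of the modified game, and in that case any ranking strategy of that game is a solution.

\section{Discussion}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} show slightly more than Theorem~\ref{thm:main}. With no hypothesis relating $\cA$ and $\cG$, each $Z_a$ is exactly the set of states that have a gracious strategy. In particular $Z_1=\dots=Z_n$, for which \cite{MPS} appeals to determinacy.

The direct argument also bypasses an inaccurate step. The completeness proof in \cite[Appendix~A.2]{MPS} sets out to show that a winning strategy from a state outside $\sem{\varphi}$ has \emph{no} play that satisfies the assumptions. This is too strong. Delete the edge from $s$ to $p$ in our example. The only strategy is winning but conflicting, so $p\notin\sem{\varphi}$, and yet the play $(pg)^\omega$ satisfies the assumption. The theorem itself is unaffected.

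We have left the algorithm as it is, and do not revisit the complexity analysis or the experiments of \cite{MPS}.

\appendix

\section{Proof of the Main Theorem}

\subsection{Soundness}\label{app:sound}

We first describe a single move.

\begin{lemma}\label{lem:step}
Let $c=(q,a,b)$ be a configuration of rank $(i,j)$. Then $q$ has a successor in $P(c)$. Every environment move from $q$, and every system move allowed by (S1), leads by (S2) to a configuration $(q',a',b')$, say of rank $(i',j')$. If $(i,j)=(1,1)$, then $q\in G_a$. Otherwise,
\begin{enumerate}
\item[(i)] either $i'<i$, or else $i'=i$, $b'=b$ and $q\notin A_b$; and
\item[(ii)] if $q'\in P(c)$, then $(i',j')<(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\PreE(\emptyset)=\Pre(\emptyset)=\emptyset$, we have $W_{ab}^{i,1}=T_a(Z_{a^+},Y_a^{i-1})$ and $W_{ab}^{1,1}=G_a\cap\Pre(Z_{a^+})$.

If $(i,j)=(1,1)$, then $q\in G_a\cap\Pre(Z_{a^+})$, so $q'\in Z_{a^+}$.

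If $i>1$ and $j=1$, then $q\notin Y_a^{i-1}\supseteq W_{ab}^{1,1}$. Hence $q\in\Pre(Y_a^{i-1})$, so $q'\in Y_a^{i-1}$ and $i'<i$.

If $j>1$, then $q\notin W_{ab}^{i,1}$, so $q$ enters $W_{ab}^{i,j}$ through the $\CondPre$ term. As $P(c)\subseteq X_{ab}^i$, this gives $q\notin A_b$ and $q\in\PreE(P(c))\cap\Pre(X_{ab}^i)$. Thus $q'\in X_{ab}^i\subseteq Y_a^i$. If $q'\in Y_a^{i-1}$, then $i'<i$. If not, then $(q',a,b)$ is a configuration with $i'=i$, and $q'\in P(c)=W_{ab}^{i,j-1}$ implies $j'<j$.\qed
\end{proof}

\begin{lemma}\label{lem:sound}
Every ranking strategy from $q\in\sem{\varphi}$ is gracious from $q$.
\end{lemma}

\begin{proof}
Call a move from a configuration of rank $(1,1)$ a \emph{reset}. The mode $a$ advances exactly at resets, and a reset in mode $a$ leaves a state of $G_a$. So a play with infinitely many resets is in $\cL_q(\cG)$. On a play with finitely many resets, $i$ is eventually constant by Lemma~\ref{lem:step}(i). From then on $b$ is constant and $A_b$ is never visited. This proves the inclusion in \eqref{eq:win}.

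Given any history, continue it by letting the environment, like the system, always move into the current target. By Lemma~\ref{lem:step}(ii), each further move is a reset or lowers the rank. So there are infinitely many resets, which proves \eqref{eq:gr}.\qed
\end{proof}

\head{Proof of Theorem~\ref{thm:main}, part 1}
By Lemma~\ref{lem:sound}, $f$ satisfies \eqref{eq:win} and \eqref{eq:gr}. The first gives (a). The second gives (b) when applied to the history $q$, and gives (c) when combined with $\cL_q(\cG)\subseteq\cL_q(\cA)$.\qed

\subsection{Completeness}\label{app:complete}

We begin with the closure property, which involves no strategies.

\begin{lemma}\label{lem:closure}
Let $Z\subseteq Q$ and $Y=\Phi_a(Z)$.
\begin{enumerate}
\item[(i)] $Y=(G_a\cap\Pre(Z))\cup\Pre(Y)$.
\item[(ii)] Suppose that $U\subseteq\Pre(Y\cup U)\setminus A_b$ for some $b$, and that from each state of $U$ some path inside $Y\cup U$ reaches $Y$. Then $U\subseteq Y$.
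\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T=T_a(Z,Y)$ and $X_b=\nu X.\,\mu W.\,\Omega_{ab}(Z,Y,X,W)$, so that $Y=\bigcup_bX_b$. From $X_b=\Omega_{ab}(Z,Y,X_b,X_b)$ we get
\[
T\subseteq X_b\subseteq T\cup\Pre(X_b)\subseteq T\cup\Pre(Y)=T.
\]
Hence $X_b=T$ for all $b$, and $Y=T$.

(ii) Put $X=Y\cup U$, and let $W$ be the least fixed point of $\Omega_{ab}(Z,Y,X,\cdot)$. Then $Y=T\subseteq W$. As $U$ misses $A_b$, it follows that $X\subseteq W\cup(X\setminus A_b)$, and so
\[
U\subseteq(Q\setminus A_b)\cap\Pre\big(W\cup(X\setminus A_b)\big).
\]
By the definition of $\Omega_{ab}$, a state of $U$ therefore belongs to $W$ as soon as one of its successors does. Going backwards along the given paths to $Y$ yields $U\subseteq W$. Thus $X\subseteq W$, which says that $X$ is a post-fixed point of the map whose greatest fixed point is $X_b$. So $U\subseteq X\subseteq X_b=Y$.\qed
\end{proof}

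\begin{lemma}\label{lem:complete}
If some strategy $f$ is gracious from $q$, then $q\in Z_a$ for every $a$.
\end{lemma}

\begin{proof}
All histories and their extensions below are histories of $f$ from $q$. By the definition of $\Pre$, for every $P\subseteq Q$:
\begin{itemize}
\item[$(*)$] if all one-step extensions of a history end in $P$, then the history itself ends in $\Pre(P)$.
\end{itemize}
Let $V$ be the set of states in which some history ends. It suffices to show $V\subseteq\Phi_a(V)$ for every $a$, since then $(V,\dots,V)$ is a post-fixed point and $q\in V\subseteq Z_a$. Fix $a$ and let $Y=\Phi_a(V)$. By $(*)$ we have $V\subseteq\Pre(V)$, so Lemma~\ref{lem:closure}(i) gives
\begin{equation}\label{eq:Y}
G_a\cap V\subseteq Y\qquad\text{and}\qquad\Pre(Y)\subseteq Y.
\end{equation}

An \emph{escape} from a history $h$ is an extension $hu_1\cdots u_k$ with $k\geq1$ and $u_1,\dots,u_k\notin Y$. We claim that \emph{if $h$ ends outside $Y$, then for every $b$ some escape from $h$ ends in $A_b$.}

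Let $U$ be the set of states in which escapes from $h$ end. A one-step extension of an escape either ends in $Y$ or is again an escape, so $U\subseteq\Pre(Y\cup U)$ by $(*)$. By \eqref{eq:gr}, every escape can be extended until it reaches $G_a\cap V\subseteq Y$, and this extension stays in $U$ until it first enters $Y$. If $U$ missed some $A_b$, Lemma~\ref{lem:closure}(ii) would give $U\subseteq Y$, so there would be no escape from $h$ at all. Then all one-step extensions of $h$ would end in $Y$, and $h$ would end in $\Pre(Y)\subseteq Y$. This proves the claim.

Now suppose that some history ends outside $Y$. Apply the claim repeatedly, with $b$ running cyclically through $1,\dots,m$. The resulting play follows $f$, visits every $A_b$ infinitely often, and eventually stays in $V\setminus Y$. By \eqref{eq:Y} it visits $G_a$ only finitely often, contradicting \eqref{eq:win}. Hence $V\subseteq Y$.\qed
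\end{proof}

\head{Proof of Theorem~\ref{thm:main}, part 2}
Let $f$ be winning and non-conflicting from $q$. By \eqref{eq:nc}, every history extends to a play in $\cL_q(f)\cap\cL_q(\cA)$, and by \eqref{eq:win} this play is in $\cL_q(\cG)$. So $f$ is gracious from $q$, and Lemma~\ref{lem:complete} gives $q\in\sem{\varphi}$.\qed

\end{document}
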